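# A boundary-free proof of Suzuki's theorem on non-discrete C\*-simple groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suzuki constructed non-discrete locally compact groups whose reduced C\*-algebras are simple and have a unique trace. His proof reduces to the theorem of Breuillard, Kalantar, Kennedy and Ozawa that discrete C\*-simple groups have a unique trace, which rests on the theory of boundary actions. We replace that theory by one linear equation and one Cauchy–Schwarz estimate. This gives a short proof of Suzuki's full theorem from textbook facts about C\*-algebras.

## 1. The theorem and what is new

Let $\lambda$ be the left regular representation of a locally compact group $G$. The group is *C\*-simple* if $C^*_\lambda(G)$ is simple. It has the *unique trace property* if $C^*_\lambda(G)$ has exactly one nonzero lower semicontinuous semifinite trace, up to scaling.

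**Theorem** (Suzuki [S1]).

**(A)** *Let $G$ be a locally compact group. Let $K_1\supset K_2\supset\cdots$ be compact open subgroups with trivial intersection, and let $L_1\subset L_2\subset\cdots$ be open subgroups with union $G$. Suppose that each $K_n$ is a normal subgroup of $L_n$ and that $L_n/K_n$ is C\*-simple. Then $G$ is C\*-simple and has the unique trace property.*

**(B)** *For each $n\ge1$, let a finite group $F_n$ act on a discrete group $\Gamma_n$ so that $\Gamma_n\rtimes F_n$ is C\*-simple. Then*
$$G=\Big(\bigoplus_n\Gamma_n\Big)\rtimes\prod_nF_n$$
*is C\*-simple and has the unique trace property. Here the direct sum is discrete and the product is compact.*

### The known proof

Suzuki uses a short inductive limit argument to reduce the theorem to two facts about discrete groups.

1. A C\*-simple group has the unique trace property [BKKO, Theorem 1.3].
2. A product of two C\*-simple groups is C\*-simple. This follows from Takesaki's theorem on tensor products [T] and is used implicitly in [S1].

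Both facts are special cases of (B): take every $F_n$ trivial, and all but one or two of the $\Gamma_n$ trivial. So any proof of the theorem has to account for them.

The difficulty lies in the first fact. The simplest proofs I know are those of [BKKO] and Haagerup [H, §3]. They run as follows.

- A C\*-simple group $\Gamma$ has trivial amenable radical.
- Every compact convex $\Gamma$-space contains a boundary, that is, a minimal strongly proximal subsystem (Furstenberg; see [Gl, III.2.3]).
- Every element outside the amenable radical acts nontrivially on some boundary $X$ (Furman [F]).
- One extends a trace to $C(X)\rtimes_r\Gamma$, contracts its restriction to $C(X)$ to a point mass, and applies a multiplicative domain argument.

Later work on traces for locally compact groups [KR, S2] also uses boundary actions.

### What is new

The contribution is the proof of Lemma 1, which replaces all four steps. Simplicity gives a bounded solution of a linear equation on $\Gamma$. A non-canonical trace would let us lower the energy of every solution by the same positive amount, which is impossible. The argument uses no boundaries, compact $\Gamma$-spaces, crossed products or amenable radical. To my knowledge it is new.

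Section 3 gives the classical argument for products. Section 4 is Suzuki's reduction, together with the details about unbounded traces that [S1] omits. I claim no novelty for these two sections. The text of [S1] is shorter than this note because it quotes the two discrete facts; the simplification is in the complete proof, with those facts included.

Besides basic properties of Haar measure, we use only the following textbook material (see [M], and [D, §6.1] for the last item).

- The Hahn–Banach theorem, extension of states, the Cauchy–Schwarz inequality and the GNS construction.
- Pure states exist, and a positive functional dominated by a pure state is a multiple of it.
- Injective $*$-homomorphisms are isometric, and a tensor product of faithful representations is faithful on the spatial tensor product.
- The positive elements of finite trace span a two-sided ideal, and every positive element of this ideal has finite trace.

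## 2. Simplicity forces a unique trace

**Lemma 1.** *Let $\Gamma$ be a discrete C\*-simple group and $\tau$ a tracial state on $C^*_\lambda(\Gamma)$. Then $\tau(\lambda_g)=0$ for every $g\ne e$.*

**Proof.** *Step 1: the equation.* We find conjugates $h_1,\dots,h_r$ of $g$ and bounded real functions $f_1,\dots,f_r$ on $\Gamma$ such that
$$\sum_{i=1}^r(f_i-f_i')=1,\qquad\text{where } f_i'(t)=f_i(h_it).\tag{1}$$

By simplicity, the elements $\lambda_s(1-\lambda_g)\lambda_t=\lambda_{st}(1-\lambda_{t^{-1}gt})$ span a dense subspace of $C^*_\lambda(\Gamma)$. This subspace therefore contains an invertible element $\sum_{i=1}^r b_i(1-\lambda_{h_i})$, with each $h_i$ conjugate to $g$. Hence there is a constant $C$ with
$$\|\xi\|_2^2\le C\sum_i\|\xi-\lambda_{h_i}\xi\|_2^2\qquad(\xi\in\ell^2(\Gamma)).\tag{2}$$
For real $\nu\in\ell^1(\Gamma)$, take $\xi=|\nu|^{1/2}$. Since $(\sqrt{|x|}-\sqrt{|y|})^2\le|x-y|$, we get
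$$\|\nu\|_1\le C\sum_i\|\nu-\lambda_{h_i}\nu\|_1 .$$
So $(\nu-\lambda_{h_i}\nu)_{i=1}^r\mapsto\sum_t\nu(t)$ is a well-defined bounded functional on a subspace of $\ell^1(\Gamma,\mathbb R)^r$. By Hahn–Banach it is given by some $f=(f_i)\in\ell^\infty(\Gamma,\mathbb R)^r$. Taking $\nu=\delta_t$ gives (1).

*Step 2: lowering the energy.* Put $c=\tau(\lambda_g)$ and $u_i=\lambda_{h_i}$. View bounded functions as multiplication operators on $\ell^2(\Gamma)$, so that $f_iu_i=u_if_i'$. Extend $\tau$ to a state $\varphi$ on $B(\ell^2(\Gamma))$, and set
$$\varphi_t(x)=\varphi(\lambda_t^*x\lambda_t),\qquad (Pk)(t)=\varphi_t(k)\quad(k\in\ell^\infty(\Gamma)).$$
Since $\tau$ is a trace, $\varphi_t(u_i)=c$ for all $t$ and $i$. The map $P$ is positive and unital. It commutes with left translations, because $\varphi_t(\lambda_h^*k\lambda_h)=\varphi_{ht}(k)$. Thus, if $f$ is any bounded real solution of (1), so is $Pf=(Pf_i)_i$.

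Define the energy density of a solution by
$$Q_f=\sum_i\big(f_i^2+(f_i')^2\big).$$
Fix $t$, and put $a_i=\varphi_t(f_i)$ and $a_i'=\varphi_t(f_i')$. Then $\sum_i(a_i-a_i')=1$, and
$$(a_i-a_i')u_i=u_i(f_i'-a_i')-(f_i-a_i)u_i .$$
Applying $\varphi_t$ and summing gives
$$c=\sum_i\Big[\varphi_t\big(u_i(f_i'-a_i')\big)-\varphi_t\big((f_i-a_i)u_i\big)\Big].$$
Now use Cauchy–Schwarz, first for this sum of $2r$ terms and then for the state $\varphi_t$:
$$\frac{|c|^2}{2r}\le\sum_i\Big[\varphi_t\big((f_i'-a_i')^2\big)+\varphi_t\big((f_i-a_i)^2\big)\Big]=\varphi_t(Q_f)-Q_{Pf}(t).$$
This holds for every $t$, so
$$\|Q_{Pf}\|_\infty\le\|Q_f\|_\infty-\frac{|c|^2}{2r}.$$
Iterating gives $0\le\|Q_f\|_\infty-n|c|^2/(2r)$ for all $n$. Hence $c=0$. ∎

**Sources of the ideas.** Step 1 is the familiar duality between isoperimetric inequalities and bounded flows, or "Ponzi schemes" (compare [BW]). The map $P$ is a Poisson transform, and iterating it was suggested by the zero–two law for Markov operators [OS]. The Cauchy–Schwarz estimate is a quantitative form of the multiplicative domain argument in [H, Lemma 3.1]. That argument needs a state with zero variance, and boundary theory serves to produce one. Step 2 works with an arbitrary extension of $\tau$.

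## 3. Products

**Lemma 2** (Takesaki). *If $\Gamma$ and $\Lambda$ are discrete C\*-simple groups, so is $\Gamma\times\Lambda$.*

**Proof.** The algebra $C^*_\lambda(\Gamma\times\Lambda)$ is the spatial tensor product of $A=C^*_\lambda(\Gamma)$ and $B=C^*_\lambda(\Lambda)$. Let $J\neq A\otimes B$ be a closed ideal. Since $A$ is simple, $A\otimes1$ embeds in the quotient by $J$. So a pure state $\varphi$ of $A$ extends to a state $\omega$ of $A\otimes B$ that vanishes on $J$.

For $0\le b\le1$ in $B$, the positive functional $a\mapsto\omega(a\otimes b)$ is dominated by $\varphi$, hence is a multiple of $\varphi$. Therefore $\omega=\varphi\otimes\psi$, where $\psi(b)=\omega(1\otimes b)$, and the GNS representation of $\omega$ is $\pi_\varphi\otimes\pi_\psi$. This representation kills $J$. It is also faithful, because $\pi_\varphi$ and $\pi_\psi$ are faithful by simplicity. So $J=0$. ∎

## 4. Proof of the theorem

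For the group in (B), put
$$K_n=\prod_{k>n}F_k,\qquad L_n=\Big(\prod_{k\le n}(\Gamma_k\rtimes F_k)\Big)\times K_n .$$
By Lemma 2 these subgroups satisfy the hypotheses of (A). It remains to prove (A).

Let $A=C^*_\lambda(G)$ and let $\mu$ be a left Haar measure. Put $\xi_n=\mu(K_n)^{-1}1_{K_n}$. Then $p_n=\lambda(\xi_n)$ is the projection onto the left $K_n$-invariant functions in $L^2(G)$. Let $D_n$ be the convolution algebra spanned by the functions $1_{gK_n}$ with $g\in L_n$. Let $A_n$ be the closure of $\lambda(D_n)$, that is, the closed span of the operators $\lambda_gp_n$ with $g\in L_n$.

The normalized indicators of the cosets $K_nx$ form an orthonormal basis of $p_nL^2(G)$, and $L_n/K_n$ permutes this basis freely. So $gK_n\mapsto\lambda_gp_n$ is a multiple of the regular representation, and
$$A_n\cong C^*_\lambda(L_n/K_n).$$

The algebras $D_n$ increase. By compactness, the $K_n$ form a neighbourhood base at $e$, and every compact set lies in some $L_n$. Hence $\bigcup D_n$ is dense in $L^1(G)$. It follows that $\bigcup A_n$ is dense in $A$ and that $(p_n)$ is an increasing approximate unit.

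**Simplicity.** A nonzero quotient map of $A$ is nonzero on $A_n$ for all large $n$. It is isometric on these $A_n$ because they are simple. By density it is isometric on $A$.

**Uniqueness of the trace.** Let $\tau$ be a lower semicontinuous semifinite trace on $A$. The positive elements of finite trace span a nonzero ideal, which is dense by simplicity. Choose $x$ in this ideal with $\|x-p_n\|<1$. Then $p_nxp_n$ is invertible in $p_nAp_n$, so $p_n$ lies in the ideal. Thus $\tau$ restricts to a bounded trace on $p_nAp_n\supset A_n$.

Lemma 1, applied to $L_n/K_n$, gives a constant $c_n\geq0$ with $\tau(\lambda(f))=c_nf(e)$ for $f\in D_n$. Taking $f=\xi_1$ shows that $c_n=c$ is independent of $n$. So for $a=\lambda(f)$ with $f\in\bigcup D_m$,
$$\tau(p_nap_n)=c\,(\xi_n*f*\xi_n)(e)=c\,\langle a\xi_n,\xi_n\rangle .$$
By continuity, the outer terms agree for all $a\in A$. If $a\ge0$, then $a^{1/2}p_na^{1/2}$ increases to $a$ in norm. Lower semicontinuity now gives
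$$\tau(a)=\sup_n\tau(a^{1/2}p_na^{1/2})=\sup_n\tau(p_nap_n)=c\,\sup_n\langle a\xi_n,\xi_n\rangle .$$
This determines $\tau$ up to the scalar $c$.

**Existence of the trace.** The formula $\tau_G(a)=\sup_n\langle a\xi_n,\xi_n\rangle$ defines the usual Plancherel trace. We check this for completeness.

Right convolution by $\xi_n$ is an orthogonal projection that commutes with $A$ and sends $\xi_{n+1}$ to $\xi_n$. So for $a\ge0$ the sequence $\langle a\xi_n,\xi_n\rangle$ increases, and $\tau_G$ is a lower semicontinuous weight.

Every element of $G$ normalizes a compact open subgroup, so $G$ is unimodular. The involution of $C_c(G)$ therefore preserves the $L^2$-norm. Applying it to $\xi_m*f*\xi_n$ gives
$$\|p_mx\xi_n\|=\|p_nx^*\xi_m\|$$
for $x=\lambda(f)$, and hence for all $x\in A$. Taking suprema over $m$ and $n$ gives $\tau_G(x^*x)=\tau_G(xx^*)$.

Finally, $\tau_G(p_n)=\mu(K_n)^{-1}$. So $\tau_G\ne0$, and each $a\ge0$ is the increasing norm limit of the elements $a^{1/2}p_na^{1/2}$, which have finite trace. Thus $\tau_G$ is semifinite. ∎

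**Remark.** In Lemma 1, simplicity was used only to obtain (2). By the Hulanicki–Reiter characterization of amenability through almost invariant vectors, (2) holds for suitable conjugates of $g$ whenever the normal closure of $g$ is non-amenable. So the same argument proves [BKKO, Theorem 4.1]: for any discrete group, every tracial state on the reduced C\*-algebra vanishes on group elements outside the amenable radical.
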